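\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IS}{\mathcal{I}\cap\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\sc Proof.\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{stat}{Statement}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{remark}[stat]{Remark}

\begin{document}
\title{Equilibrium densities for attractive systems\\ of nonfinite range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The hydrodynamic theory of attractive systems with at most $K$ particles per site rests on the set $\cR$ of densities that carry an extremal equilibrium. Without product invariant measures, it is a long standing question whether $\cR=[0,K]$. We prove this for every misanthrope process on $\IZ^d$, $K$-exclusion included, whose kernel is bounded below by $c|z|^{-d-\alpha}$ with $\alpha<d$, and we obtain a polynomial rate of convergence to equilibrium. On $\IZ$, macroscopic stability gives the same for any nearest neighbour misanthrope process perturbed by arbitrarily rare exclusion jumps of exponent $\alpha\in(1,2)$. For general attractive systems the answer is negative: every closed subset of $[0,K]$ containing $0$ and $K$ is the set $\cR$ of a shift invariant, irreducible, macroscopically stable system on $\IZ$ with a finite first moment. Kernels of finite range are not covered.
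\end{abstract}

\section{Introduction}

This note is about the equilibria of attractive conservative particle systems with long jumps. Its starting point is the paper of Mountford, Ravishankar and Saada \cite{mrs}, which carried the constructive hydrodynamics of \cite{bgrs1,bgrs2,bgrs3} over to kernels of nonfinite range. That theory was designed to work without a description of the equilibria, and even without the knowledge that there is one at each density. Here we take up this existence question.

We first specify the processes. Fix integers $d,K\geq1$, let ${\bf X}=\{0,\dots,K\}^{\IZ^d}$, and write $|z|$ for the supremum norm. The generator is
\begin{equation}\label{generator}
Lf(\eta)=\sum_{x\neq y}B(y-x,\eta(x),\eta(y))\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
where $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$. The rates $B\geq0$ satisfy:
\begin{tabbing}
{\em (H1)} \= $B(z,0,\cdot)=B(z,\cdot,K)=0$ (at most $K$ particles per site);\\
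{\em (H2)} \> $B(z,i,j)$ is nondecreasing in $i$ and nonincreasing in $j$\\
\> (attractiveness);\\
{\em (H3)} \> $\sum_z\beta(z)<\infty$, where $\beta(z)=B(z,K,0)$;\\
{\em (H4)} \> for some $c_0,\alpha>0$, $B(z,1,K-1)\geq c_0|z|^{-d-\alpha}$ for all $z\neq0$\\
\> (nonfinite range).
\end{tabbing}
The main example is the misanthrope process, $B(z,i,j)=p(z)b(i,j)$, and in particular $K$-exclusion, where $b(i,j)={\bf 1}_{\{i>0,\,j<K\}}$.

Write $\mathcal I$ for the invariant and $\mathcal S$ for the shift invariant probability measures. Put $\Lambda_\ell=\{1,\dots,\ell\}^d$ and $\eta(\Lambda)=\sum_{x\in\Lambda}\eta(x)$. Under $\nu\in\mathcal S$ the density $\lim_\ell\ell^{-d}\eta(\Lambda_\ell)$ exists a.s.\ and in $L^1$. It is conserved in time, since the mean number of particles entering or leaving $\Lambda_\ell$ in a unit of time is $o(\ell^d)$. Conditioning on the density therefore preserves $\IS$, so the density is a.s.\ constant under each measure in the set $(\IS)_e$ of extreme points (see \cite{rez,mrs}). Let $\cR$ be the set of these constants. By Choquet's theorem,
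\begin{equation}\label{R}
\cR=\{\rho:\ \mbox{some }\nu\in\IS\mbox{ has a.s.\ density }\rho\}.
\end{equation}

For irreducible misanthrope processes on $\IZ$, the set $\cR$ is closed and contains $0$ and $K$ \cite[Proposition 3.1]{bgrs2}. A gap in $\cR$ means phase separation: every equilibrium with mean density in the gap is a mixture of equilibria of other densities. The macroscopic flux then has to be defined there by interpolation. There is no gap when the algebraic conditions of \cite{coc} provide product invariant measures. Otherwise the question goes back at least to Sepp\"al\"ainen's work on $K$-exclusion \cite{sep}. It is recorded as unresolved in \cite{bgrs2} and \cite[Section 4.2]{bb}, and an unspecified closed set appears again in \cite[Theorem 2.15]{gs}. The closest recent progress we know of is the differentiability of limit shapes in planar first and last passage percolation \cite{oai,jrs}; for growth models with a variational formula, a corner of the shape corresponds to an affine piece of the flux. Those proofs work with passage times of paths, and no such representation is known for \eqref{generator} in general.

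All processes will be built on one Harris system $\omega$. Each ordered pair $(x,y)$ carries an independent Poisson process of marks $(t,u)\in\IR\times(0,\beta(y-x)]$, of unit intensity. At such a mark a particle jumps from $x$ to $y$ if $u\leq B(y-x,\eta_{t^-}(x),\eta_{t^-}(y))$. This defines a Feller process and preserves the order of configurations. We denote by $\eta_{s,t}(\zeta)$ the state at time $t$ of the process started from $\zeta$ at time $s$.

In dimension one we also need macroscopic stability, introduced in \cite{bm} and extended in \cite{mrs}. For two processes $\eta^1,\eta^2$ with finitely many particles, it says that the supremum over $x$ of
\[
\Phi_t(x)=\sum_{y\geq x}\big(\eta^1_t(y)-\eta^2_t(y)\big)
\]
can hardly increase. We call a system {\em exactly stable} if, for any two finite initial configurations, some coupling satisfies $\sup_x\Phi_t(x)\leq\sup_x\Phi_0(x)$ for all $t$.

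The theorems are stated in Section \ref{results}. The two existence theorems are proved in Section \ref{discrepancies}, from a bound on the rate at which discrepancies coalesce. Section \ref{separation} constructs systems with gaps. Section \ref{remaining} contains the stability and fluctuation estimates used along the way. Positive constants $c,C$ depend only on $d$, $K$ and the rates, and may change from line to line.

\section{The results}\label{results}

\begin{thm}\label{th:main}
Assume (H1)--(H4) with $\alpha<d$. Then $\cR=[0,K]$. More precisely:

(i) $(\IS)_e=\{\nu^\rho:0\leq\rho\leq K\}$, where $\nu^\rho$ has density $\rho$. It is the law of a configuration $\eta^\rho$ which is a shift covariant function of the marks before time $0$, so it is spatially mixing. If $\rho\leq\rho'$, then $\eta^\rho\leq\eta^{\rho'}$ a.s.

(ii) If $\zeta$ is independent of $\omega$ and has i.i.d.\ coordinates of mean $\rho$, then for $T\geq2$
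\[
\Exp\,|\eta_{-T,0}(\zeta)(0)-\eta^\rho(0)|\leq C\,T^{-(d-\alpha)/(d+2\alpha)}.
\]

(iii) For $\ell\geq2$, $\ \Exp\,|\ell^{-d}\eta^\rho(\Lambda_\ell)-\rho|\leq C\,\ell^{-(d-\alpha)/3}$.
\end{thm}

The rate function is arbitrary, and $c_0$ may be as small as we like. For $d\geq2$ the theorem includes kernels with a finite first moment and any drift, and for $d\geq3$ kernels with a finite variance. When the first moment is finite, the macroscopic flux is thus given at every density by
\[
G(\rho)=\nu^\rho\Big[\sum_z zB(z,\eta(0),\eta(z))\Big].
\]

For $d=1$ the condition $\alpha<d$ forces an infinite first moment. Macroscopic stability lets us pass this threshold and reach systems with Euler scaling.

\begin{thm}\label{th:line}
Let $d=1$, $1<\alpha<2$ and
\[
B(z,i,j)=B_0(z,i,j)+q(z)\,i\,(K-j).
\]
Assume that $B_0$ satisfies (H1), (H2) and vanishes for $|z|\geq2$. Assume that $q(z)$ and $q(-z)$ are nonincreasing in $z\geq1$, that $\sum_z|z|q(z)<\infty$, and that $q(z)\geq c_0|z|^{-1-\alpha}$. Then $\cR=[0,K]$. Statements (i)--(iii) of Theorem \ref{th:main} hold, the two bounds being replaced by
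\[
C\,T^{-(2-\alpha)/(2+2\alpha)}\log T\qquad\mbox{and}\qquad C\,\ell^{-(2-\alpha)/3}\log\ell .
\]
\end{thm}

For instance, $B_0$ may be nearest neighbour $K$-exclusion with any asymmetry, and $q(z)=\eps|z|^{-1-\alpha}$ with any $\eps>0$.

One might hope to deduce $\cR=[0,K]$ from the structural properties behind the constructive approach to hydrodynamics. The next theorem shows that this is impossible. Once several particles may move at the same time, these properties are compatible with any closed set.

\begin{thm}\label{th:gaps}
Let $F\subset[0,K]$ be closed, with $0,K\in F$. There is a shift invariant conservative Feller process on $\{0,\dots,K\}^{\IZ}$ for which $\cR=F$, and which

(a) is attractive and exactly stable;

(b) is irreducible, in that a particle can jump from any occupied site to any site that is not full;

(c) has a finite first moment, in that the mean rate at which particles cross a given bond is bounded over all configurations.
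\end{thm}

Thus $\cR$ can be a Cantor set. It can also be $\{0,K\}$, so that the only shift invariant equilibria are mixtures of the empty and the full configurations.

Let us indicate where the thresholds come from. We run two copies of the process, started at different times from product measures with the same density. In a time somewhat longer than $\ell^\alpha$, the long jumps remove almost all discrepancies in a box of side $\ell$, except for the excess of one type over the other. A single mark affects at most two particles at any later time, so at time $t$ this excess is at most of order $(t\ell^d)^{1/2}$. At $t=\ell^\alpha$ this is negligible against the volume $\ell^d$ exactly when $\alpha<d$. Exact stability improves the bound to about $t^{1/2}$, which gives $\alpha<2$. The estimates are summable over dyadic times, so the process converges site by site when its starting time is sent to $-\infty$. Unlike weak convergence, this preserves ergodicity. In Theorem \ref{th:gaps}, collective moves produce macroscopic fluctuations within the time $\ell^\alpha$.

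Several ingredients are classical. The coalescence of opposite discrepancies goes back to \cite{lig76}, and the balance between mixing and local excess is familiar from two-type annihilating walks \cite{bl}. The variance bounds are of the martingale type used in \cite{kes}. Orderings of exclusion processes with monotone kernels by partial sums appear in \cite{fls,blm}. The nearest relative of Theorem \ref{th:gaps} that we know is the chipping model \cite{rm,rcg}, which is attractive and condenses. It has unbounded occupation numbers, and it too is analysed through second moments.

\begin{remark}
We do not decide whether $\cR=[0,K]$ for kernels of finite range, nor for misanthrope processes $B=pb$ on $\IZ$ with a finite first moment, the class of \cite{mrs}. The systems of Theorem \ref{th:gaps} have no drift and are not of the form \eqref{generator}.
\end{remark}

\section{Discrepancies}\label{discrepancies}

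Throughout this section (H1)--(H4) are in force. Let $\eta_t,\xi_t$ be driven by the same marks, and put $w_t=\eta_t-\xi_t$. Suppose that at a mark of $(x,y)$ only $\eta$ jumps. Then $w(x)$ decreases by one and $w(y)$ increases by one. By (H2), just before the jump we had $w(x)>0$ or $w(y)<0$. The case where only $\xi$ jumps is symmetric. Hence
\begin{equation}\label{contraction}
\mbox{at a mark of $(x,y)$, $\ |w(x)|+|w(y)|$ is unchanged or drops by $2$.}
\end{equation}
In the second case we speak of a coalescence.

Assume that $(\eta_0,\xi_0)$ has a shift invariant law and is independent of the marks after time $0$. Define
\[
D(t)=\Exp|w_t(0)|,\qquad D_\ell(t)=\ell^{-d}\,\Exp|w_t(\Lambda_\ell)|\leq D(t).
\]
By shift invariance, the mean change of $|w(0)|$ due to the marks of $(-y,0)$ equals the mean change of $|w(y)|$ due to those of $(0,y)$. So for $s<t$, $D(s)-D(t)$ is twice the mean number of coalescences during $(s,t]$ at marks of the pairs $(0,y)$, $y\neq0$. By shift invariance again,
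\begin{equation}\label{balance}
D(s)-D(t)=\Exp\,\#\{\mbox{coalescences in $(s,t]$ at marks involving site $0$}\}.
\end{equation}
In particular $D$ is nonincreasing.

\begin{lemma}\label{lem:coal}
For all $s\geq0$ and $\ell\geq1$,
\[
D(s)-D(s+1)\geq c\,\ell^{-\alpha}\big(D(s)-D_\ell(s)\big)^2 .
\]
\end{lemma}

\proof
Call a mark $(t,u)$ of $(x,y)$ {\em low} if $u\leq B(y-x,1,K-1)$. A low mark moves a particle in every configuration in which $x$ is occupied and $y$ is not full. Let $e$ be a unit coordinate vector, and let $A$ be the event that a coalescence occurs during $(s,s+1]$ at a mark involving $0$ or $e$. We claim that on $\{w_s(0)>0\}$,
\begin{equation}\label{claim}
\Prob(A\mid\eta_s,\xi_s)\geq c\,\ell^{-d-\alpha}\,\#\{y:\ |y|<\ell,\ w_s(y)<0\}.
\end{equation}

Suppose first that $w_s(e)<0$, and apply low marks of $(0,e)$ one after another. Both processes jump, leaving $w$ unchanged, until $\xi(0)=0$ or $\xi(e)=K$. At the next low mark only $\eta$ jumps, and this is a coalescence. At most $K$ marks are needed. With probability at least $c$, they are exactly the marks involving $0$ or $e$ during $(s,s+1]$. Since at most $(2\ell)^d$ sites satisfy $|y|<\ell$, this gives \eqref{claim}.

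Suppose now that $w_s(e)\geq0$. We show that at most $2K$ low marks between $0$ and $e$ lead to a state in which some $x\in\{0,e\}$ satisfies
\begin{equation}\label{exposed}
w(x)>0,\quad\mbox{and either $\xi(x)=0$ or $\eta(x)=K$.}
\end{equation}
Apply low marks of $(0,e)$ as long as $\xi(0)>0$ and $\eta(e)<K$. Both processes jump each time, so $w$ does not change. If we stop with $\xi(0)=0$, take $x=0$. If we stop with $\eta(e)=K$ and $w(e)>0$, take $x=e$. In the remaining case $\eta(e)=\xi(e)=K$. Then $K-\eta(0)$ low marks of $(e,0)$ move particles in both processes and lead to $\eta(0)=K$, and we take $x=0$.

Let $|y|<\ell$ and $w_s(y)<0$, so that $y\notin\{0,e\}$. Once \eqref{exposed} holds, one more mark produces a coalescence. If $\xi(x)=0$, take a low mark of $(x,y)$, at which only $\eta$ jumps. Otherwise $\eta(x)=K$, and we take a low mark of $(y,x)$, at which only $\xi$ jumps.

Let $A_y\subset A$ be the event that the marks involving $0$, $e$ or $y$ during $(s,s+1]$ are exactly those just described, in this order. By (H3) and (H4), its conditional probability is at least
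\[
e^{-6\sum_z\beta(z)}\,\frac{(c_0\wedge1)^{2K}}{(2K+1)!}\;c_0\,\ell^{-d-\alpha}.
\]
The events $A_y$ are disjoint, because the last mark involving $0$ or $e$ determines $y$. This proves \eqref{claim}.

By \eqref{balance}, $\Prob(A)\leq2(D(s)-D(s+1))$. Let $N^\pm$ be the number of sites of $\Lambda_\ell$ where $\pm w_s>0$. By shift invariance and \eqref{claim},
\[
\Exp[N^+N^-]\leq\ell^d\sum_{|y|<\ell}\Prob\big(w_s(0)>0,\,w_s(y)<0\big)\leq C\ell^{2d+\alpha}\big(D(s)-D(s+1)\big).
\]
On the other hand, since $|w_s|\leq K$,
\[
\min(N^+,N^-)\geq\frac1{2K}\Big(\sum_{x\in\Lambda_\ell}|w_s(x)|-|w_s(\Lambda_\ell)|\Big).
\]
Jensen's inequality gives $\Exp[N^+N^-]\geq(2K)^{-2}\ell^{2d}(D(s)-D_\ell(s))^2$, and the lemma follows.
\qed

\begin{cor}\label{cor:coal}
For all $t\geq1$ and $\ell\geq1$,
\[
D(t)\leq\sup_{s\leq t}D_\ell(s)+C\,\ell^\alpha/t .
\]
\end{cor}

\proof
Let $a$ be the supremum. We may assume $D(t)>a$. The numbers $u_k=D(k)-a$, $0\leq k\leq\lfloor t\rfloor$, are then positive and nonincreasing. By Lemma \ref{lem:coal}, $u_k-u_{k+1}\geq c\ell^{-\alpha}u_k^2\geq c\ell^{-\alpha}u_ku_{k+1}$. So $1/u_{k+1}\geq1/u_k+c\ell^{-\alpha}$, and we sum over $k$.
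\qed

The first term is controlled by the following lemma, proved in Section \ref{remaining}.

\begin{lemma}\label{lem:fluct}
Let $\zeta$ be independent of $\omega$, with i.i.d.\ coordinates of mean $\rho$, and let $\eta_s=\eta_{0,s}(\zeta)$. For $t\geq2$, $0\leq s\leq t$ and $\ell\geq1$,
\begin{equation}\label{fluct1}
\Exp|\ell^{-d}\eta_s(\Lambda_\ell)-\rho|\leq C\,t^{1/2}\ell^{-d/2}.
\end{equation}
Under the hypotheses of Theorem \ref{th:line}, if also $\ell\leq t$,
\begin{equation}\label{fluct2}
\Exp|\ell^{-1}\eta_s(\Lambda_\ell)-\rho|\leq C\,t^{1/2}\ell^{-1}\log t .
\end{equation}
\end{lemma}

\proof (of Theorems \ref{th:main} and \ref{th:line})

Put $\kappa=d$ and $\lambda(t)=1$ for Theorem \ref{th:main}. Put $\kappa=2$ and $\lambda(t)=\log t$ for Theorem \ref{th:line}. In both cases (H1)--(H4) hold, and
\[
\gamma=\frac{\kappa-\alpha}{\kappa+2\alpha}>0 .
\]

Fix $\rho\in[0,K]$. Let $\zeta,\zeta'$ be two fields as in Lemma \ref{lem:fluct}, either equal or independent, and let $2\leq T\leq T'\leq2T$. We apply Corollary \ref{cor:coal} to $\eta_{-T,\cdot}(\zeta)$ and $\eta_{-T',\cdot}(\zeta')$ on the time interval $[-T,0]$. At time $-T$ this pair is shift invariant and independent of the later marks. On the whole interval each process has been running for at most $2T$. So Lemma \ref{lem:fluct} bounds $D_\ell$, and
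\[
\Exp|\eta_{-T,0}(\zeta)(0)-\eta_{-T',0}(\zeta')(0)|\leq C\,T^{1/2}\ell^{-\kappa/2}\lambda(T)+C\,\ell^\alpha/T .
\]
Choose $\ell=\lfloor T^{3/(\kappa+2\alpha)}\rfloor$, which in the case of Theorem \ref{th:line} is at most $T$. We obtain
\begin{equation}\label{cauchy}
\Exp|\eta_{-T,0}(\zeta)(0)-\eta_{-T',0}(\zeta')(0)|\leq C\,T^{-\gamma}\lambda(T).
\end{equation}

Take $\zeta'=\zeta$ and sum \eqref{cauchy} along $T,2T,4T,\dots$. Each coordinate of $\eta_{-T,0}(\zeta)$ converges in $L^1$ as $T\to\infty$, and the limit $\eta^\rho$ satisfies
\begin{equation}\label{rate}
\Exp|\eta_{-T,0}(\zeta)(0)-\eta^\rho(0)|\leq C\,T^{-\gamma}\lambda(T).
\end{equation}
Next take $\zeta'$ independent of $\zeta$. By \eqref{cauchy} the two limits agree a.s. They are also conditionally independent given $\omega$. So $\eta^\rho$ does not depend on the law of $\zeta$, and it is a function of the marks before time $0$. This proves (ii). For (iii), combine \eqref{rate} with Lemma \ref{lem:fluct} at $T=2\ell^{(\kappa+2\alpha)/3}$. Both errors are at most $C\ell^{-(\kappa-\alpha)/3}\lambda(\ell)$.

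The map $\omega\mapsto\eta^\rho$ commutes with shifts, being the limit of $\Exp[\eta_{-T,0}(\zeta)\mid\omega]$. Its law $\nu^\rho$ is therefore a factor of an i.i.d.\ field, hence mixing, and its density is $\rho$. It is invariant, as the weak limit in time of the laws of a Feller process. Being ergodic under shifts, it belongs to $(\IS)_e$. For $\rho\leq\rho'$ we can choose ordered initial fields, which gives $\eta^\rho\leq\eta^{\rho'}$.

Finally let $\nu\in(\IS)_e$, and let $\rho$ be its a.s.\ density. Start $(\eta_0,\xi_0)$ from $\nu^\rho\otimes\nu$. Both marginals are stationary with a.s.\ density $\rho$, so $\sup_{s\geq0}D_\ell(s)\to0$ as $\ell\to\infty$. By Corollary \ref{cor:coal}, $D(t)\to0$. Hence $\nu=\nu^\rho$, and (i) is proved.
\qed

\section{Phase separation}\label{separation}

We now prove Theorem \ref{th:gaps}. Let $d=1$, fix $\alpha\in(1,2)$ and $0<\eps\leq1/55$, and put
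\[
g(u)={\rm dist}(u,F),\qquad u\in[0,K].
\]
The function $g$ is $1$-Lipschitz and vanishes exactly on $F$. The dynamics has two kinds of moves. The first are the jumps \eqref{generator} with
\begin{equation}\label{sep}
B(z,i,j)=|z|^{-1-\alpha}\,i\,(1-j/K).
\end{equation}
The second act on {\em blocks}, that is, on intervals $I\subset\IZ$ of $2n$ sites with $n\in\{1,2,4,\dots\}$. Each block is updated at rate $\eps r_I$, where $r_I=n^{-1-\alpha}$. Roughly, an update of a block of density $u$ gives its halves $I_1,I_2$ the densities $u\pm g(u)$.

To be precise, set
\[
a(m)=\Big\lceil\frac m2+n\,g\Big(\frac m{2n}\Big)\Big\rceil,\qquad 0\leq m\leq2nK .
\]
The expression inside the ceiling has increments in $[0,1]$ and runs from $0$ to $nK$. So $a(m)$ and $m-a(m)$ are both nondecreasing, and both run from $0$ to $nK$. View each site as $K$ slots. At an update, choose one half of $I$ by a fair coin, and order the $nK$ slots of each half uniformly at random, all independently. Remove the $m=\eta(I)$ particles of $I$. Then fill the first $a(m)$ slots of the chosen half and the first $m-a(m)$ slots of the other. Call the result $T_I\eta$. The two halves now have densities $u_I\pm\delta_I$, where
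\begin{equation}\label{delta}
u_I=\frac{\eta(I)}{2n},\qquad g(u_I)\leq\delta_I\leq g(u_I)+\frac1n .
\end{equation}

Since $\alpha>1$, we have $\sum_{I\ni0}r_I|I|=4\sum_n n^{1-\alpha}<\infty$, the sum being over powers of two. By \cite[Theorem I.3.9]{lig85} these rates define a Feller process. We write $\mathcal L$ for its generator. A measure $\nu$ is invariant if and only if $\nu[\mathcal Lf]=0$ for all local $f$. The same sum, together with $\sum_z|z|^{-\alpha}<\infty$, gives property (c). Hence the density is conserved and \eqref{R} holds. Property (b) is clear from \eqref{sep}. For fixed random choices, the restriction of $T_I\eta$ to $I$ is a nondecreasing function of $\eta(I)$, so the process is attractive. Exact stability is Lemma \ref{lem:stab} below. It remains to show that $\cR=F$.

Fix $\rho\in[0,K]$ and write $\bar\eta=\eta-\rho$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\ell^2(\IZ)$. For $\phi$ of finite support, define
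\[
\psi_I=\Big(\phi-\frac{\phi(I)}{|I|}\Big){\bf 1}_I,\qquad
\mathcal E(\phi)=\sum_{x<y}\frac{(\phi(y)-\phi(x))^2}{(y-x)^{1+\alpha}},
\]
where $\phi(I)=\sum_{x\in I}\phi(x)$. After an update every site of $I$ has conditional mean $u_I$. The net rate of jumps \eqref{sep} from $x$ to $y$ is $|y-x|^{-1-\alpha}(\eta(x)-\eta(y))$. Thus linear functions evolve linearly:
\begin{equation}\label{linear}
\mathcal L\langle\phi,\bar\eta\rangle=\langle A\phi,\bar\eta\rangle,\qquad
A\phi(x)=\sum_{y\neq x}\Big(\frac1{|y-x|^{1+\alpha}}+\eps\sum_{I\ni x,y}\frac{r_I}{|I|}\Big)(\phi(y)-\phi(x)).
\end{equation}
At most $2n$ blocks of length $2n$ contain $x$ and $y$, and none does unless $2n>|y-x|$. Hence
\begin{equation}\label{kernel}
\sum_{I\ni x,y}\frac{r_I}{|I|}\leq\frac{2^{1+\alpha}}{1-2^{-1-\alpha}}\,|y-x|^{-1-\alpha}\leq11\,|y-x|^{-1-\alpha}.
\end{equation}
Since $|I|\,\|\psi_I\|^2$ is the sum of $(\phi(y)-\phi(x))^2$ over $x<y$ in $I$, it follows that
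\begin{equation}\label{compare}
\sum_Ir_I\|\psi_I\|^2\leq11\,\mathcal E(\phi).
\end{equation}

Let $\Gamma_\phi(\eta)$ be the sum, over all moves, of the rate times the mean squared jump of $\langle\phi,\bar\eta\rangle$. The jumps \eqref{sep} contribute at most $K\mathcal E(\phi)$, because $i+j-2ij/K\leq K$. An update of $I$ produces the jump $\langle\psi_I,T_I\eta\rangle-\langle\psi_I,\bar\eta\rangle$. Given $\eta$ and the coin, the first term has mean $\pm\delta_I(\phi(I_1)-\phi(I_2))$. So the mean squared jump is
\begin{equation}\label{square}
\langle\psi_I,\bar\eta\rangle^2+\delta_I^2\big(\phi(I_1)-\phi(I_2)\big)^2+v_I,\qquad 0\leq v_I\leq\tfrac K2\|\psi_I\|^2 .
\end{equation}
Here $v_I$ is the variance due to the choice of slots. Its bound holds because the sum of $a$ numbers drawn without replacement from $b_1,\dots,b_N$, $N\geq2$, has variance at most $\frac{a(N-a)}{N(N-1)}\sum_k b_k^2\leq\frac12\sum_k b_k^2$.

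\begin{lemma}\label{lem:no}
If $\rho\in\cR$, then $\rho\in F$.
\end{lemma}

\proof
Let $\nu\in\IS$ have a.s.\ density $\rho$. Take a smooth compactly supported $f$ with $f(s)=s$ on $[0,3]$. For $N$ a power of two, put $\phi(x)=f(x/N)$ and $X=\langle\phi,\bar\eta\rangle$. From $\nu[\mathcal LX^2]=0$ and \eqref{linear},
\begin{equation}\label{stationary}
\nu[\Gamma_\phi]=-2\nu\big[X\langle A\phi,\bar\eta\rangle\big]\leq2K\,\nu\big[|X|\big]\sum_x|A\phi(x)| .
\end{equation}
Approximating $f$ by step functions, we get $\nu[|X|]=o(N)$. The kernel of $A$ depends only on $|y-x|$, and
\[
\sum_x|\phi(x+z)+\phi(x-z)-2\phi(x)|\leq CN\min(1,z^2/N^2).
\]
With \eqref{kernel} and $\alpha<2$, this gives $\sum_x|A\phi(x)|\leq CN^{1-\alpha}$. So the right side of \eqref{stationary} is $o(N^{2-\alpha})$.

On the left side keep only the $N$ blocks $I=[x,x+2N)$ with $0\leq x<N$. For each of them $|\phi(I_1)-\phi(I_2)|=N$. By \eqref{square} and \eqref{delta},
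\[
\nu[\Gamma_\phi]\geq\eps N^{-1-\alpha}\cdot N\cdot N^2\,\nu\big[g(u_{[0,2N)})^2\big]=\eps N^{2-\alpha}\big(g(\rho)^2+o(1)\big).
\]
Therefore $g(\rho)=0$.
\qed

\begin{lemma}\label{lem:yes}
If $\rho\in F$, some $\nu\in\IS$ satisfies
\begin{equation}\label{normal}
\nu\big[\langle\phi,\bar\eta\rangle^2\big]\leq2K\|\phi\|^2\quad\mbox{for all $\phi$ of finite support.}
\end{equation}
In particular $\rho\in\cR$.
\end{lemma}

\proof
Let $V$ be a finite interval. Keep only the moves that take place inside $V$, and start from independent binomial variables with parameters $K$ and $\rho/K$. Restrict the sums defining $A$, $\mathcal E$ and $\Gamma$ to pairs and blocks in $V$. Then \eqref{linear}--\eqref{square} remain valid. Let
\[
M=\sup\big\{\Exp\langle\phi,\bar\eta_t\rangle^2:\ t\geq0,\ \phi\in\IR^V,\ \|\phi\|=1\big\}.
\]
This is finite because $V$ is finite. We show that $M\leq2K$.

Since $\rho\in F$, we have $g(u)\leq|u-\rho|$. At any time, a block $I\subset V$ of length $2n$ satisfies $\Exp(u_I-\rho)^2\leq M/(2n)$. So \eqref{delta} gives $2n\,\Exp\delta_I^2\leq2M+4$. Moreover
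\[
\big(\phi(I_1)-\phi(I_2)\big)^2=\big(\psi_I(I_1)-\psi_I(I_2)\big)^2\leq2n\|\psi_I\|^2 .
\]
The expectation of \eqref{square} is thus at most $(3M+5K)\|\psi_I\|^2$. By \eqref{compare} and $11\eps\leq1/5$, for all $s$ and $\phi$,
\begin{equation}\label{gamma}
\Exp\,\Gamma_\phi(\eta_s)\leq\big(K+11\eps(3M+5K)\big)\mathcal E(\phi)\leq\big(2K+\tfrac35M\big)\mathcal E(\phi).
\end{equation}

Let $\|\phi\|=1$ and $\phi_s=e^{sA}\phi$. Then $\frac d{ds}\|\phi_s\|^2=2\langle\phi_s,A\phi_s\rangle\leq-2\mathcal E(\phi_s)$. Hence $\|\phi_s\|\leq1$ and $\int_0^\infty\mathcal E(\phi_s)\,ds\leq1/2$. By \eqref{linear}, $\langle\phi_{t-s},\bar\eta_s\rangle$ is a martingale in $s\in[0,t]$. With \eqref{gamma}, this gives
\[
\Exp\langle\phi,\bar\eta_t\rangle^2=\Exp\langle\phi_t,\bar\eta_0\rangle^2+\int_0^t\Exp\,\Gamma_{\phi_{t-s}}(\eta_s)\,ds\leq\frac K4+K+\frac3{10}M .
\]
So $\frac7{10}M\leq\frac54K$, and $M\leq2K$.

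A limit of time averages of the laws of $\eta_t$ is an invariant measure $\mu_V$ of the finite system. It satisfies \eqref{normal} for $\phi$ supported in $V$. Extend configurations by $0$ outside $V$, and average $\mu_V$ over the shifts that bring a site of $V$ to the origin. Let $\nu$ be a limit point of these averages as $|V|\to\infty$. It is shift invariant and satisfies \eqref{normal}.

For local $f$, the function $\mathcal Lf$ is continuous. The total rate of the omitted moves that meet the support of $f$ tends to $0$ as the distance from this support to $V^c$ grows. Hence $\nu[\mathcal Lf]=0$, and $\nu\in\IS$. Taking $\phi={\bf 1}_{\Lambda_\ell}$ in \eqref{normal} shows that $\nu$ has a.s.\ density $\rho$.
\qed

Lemmas \ref{lem:no} and \ref{lem:yes} give $\cR=F$, which proves Theorem \ref{th:gaps}.

\section{Remaining lemmas}\label{remaining}

We begin with stability in dimension one. Either let $V=\{1,\dots,n\}$ and keep only the moves inside $V$, or let $V=\IZ$ and take finitely many particles. A {\em height function} of $\eta$ is
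\[
h(x)=k+\sum_{y\in V,\ y>x}\eta(y),\qquad k\in\IZ,
\]
defined for $0\leq x\leq n$ in the first case and for $x\in\IZ$ in the second. The function $h(x)$ is nonincreasing and $h(x)+Kx$ is nondecreasing. For $x<y$, a jump from $x$ to $y$ raises $h$ by one on $[x,y-1]$, and a jump from $y$ to $x$ lowers it by one there. Adding a constant to $h$ does not affect the rates.

\begin{lemma}\label{lem:stab}
For the systems of Theorem \ref{th:line} and of Section \ref{separation}, two height processes with $h_0\leq h'_0$ can be coupled so that $h_t\leq h'_t$ for all $t$. In particular these systems are exactly stable.
\end{lemma}

\proof
We couple each kind of move separately. Let $h\leq h'$, with configurations $\eta,\eta'$.

For the rates $B_0$ use common marks. A jump between $x$ and $x+1$ could break the order only if $h(x)=h'(x)$. In that case $\eta(x)\leq\eta'(x)$ and $\eta(x+1)\geq\eta'(x+1)$. By (H2), $h'(x)$ rises whenever $h(x)$ does, and $h(x)$ falls whenever $h'(x)$ does.

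Next consider the rightward jumps with rates $q(z)i(K-j)$; the rates \eqref{sep} are of this form too. For $(k,l)\in\IZ^2$ define the interval
\[
J_{k,l}(h)=\{x:\ h(x)<k,\ h(x)+Kx<l\}.
\]
It equals $[x,y-1]$, for given $x<y$ in $V$, if and only if
\[
h(x)<k\leq h(x-1)\quad\mbox{and}\quad h(y-1)+K(y-1)<l\leq h(y)+Ky .
\]
There are $\eta(x)(K-\eta(y))$ such pairs $(k,l)$. So these jumps are generated as follows. Whenever $J_{k,l}(h)$ has the form $[x,y-1]$ with $x<y$ in $V$, raise $h$ by one on it at rate $q(|J_{k,l}(h)|)$.

Suppose $J=J_{k,l}(h)$ has this form. We have $J'=J_{k,l}(h')\subset J$, and $h<h'$ on $J\setminus J'$. If $J'$ is empty, raising $h$ alone preserves the order. Otherwise $J'$ also has the required form, and $q(|J'|)\geq q(|J|)$. We can then raise $h'$ on $J'$ whenever $h$ is raised on $J$, which again preserves the order. Leftward jumps are treated in the same way, by lowering on $\{x:h(x)>k,\ h(x)+Kx>l\}$ and exchanging the roles of $h$ and $h'$.

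Finally, update a block $I=[x_1+1,x_2]$ with the same random choices in both processes. For $x_1<x<x_2$ the new height is $h(x_2)+k_x(m)$, where $m=h(x_1)-h(x_2)$ and $k_x(m)$ is the number of particles placed to the right of $x$. Both $k_x(m)$ and $m-k_x(m)$ are nondecreasing in $m$. So the new height is nondecreasing in $h(x_1)$ and in $h(x_2)$, and the order is preserved.

For exact stability, take $V=\IZ$ and compare the height of $\eta^1$ with $k=0$ to that of $\eta^2$ with $k=\sup_x\Phi_0(x)$.
\qed

\proof (of Lemma \ref{lem:fluct})

Let $V=\Lambda_n$ with $n\geq2\ell$. Let $\tilde\eta$ be the process on $V$ that starts from the restriction of $\zeta$ and uses only the marks with both ends in $V$. By \eqref{contraction}, $\sum_{x\in V}|\eta(x)-\tilde\eta(x)|$ can increase only at marks with exactly one end in $V$, and then by one. Hence
\begin{equation}\label{boundary}
\sum_{x\in V}\Exp|\eta_s(x)-\tilde\eta_s(x)|\leq t\,b_n,\qquad b_n=\sum_{x\in V,\,y\notin V}\big(\beta(y-x)+\beta(x-y)\big).
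\end{equation}
By (H3), $b_n=o(n^d)$.

Let $\mathcal Q$ be the set of translates of $\Lambda_\ell$ contained in $V$, so that $|\mathcal Q|\geq(n/2)^d$. Each site belongs to at most $\ell^d$ of them. The variables $\eta_s(Q)$, $Q\in\mathcal Q$, all have the same law, with mean $\rho\ell^d$. Averaging over $Q$, and using \eqref{boundary} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{average}
\Exp|\eta_s(\Lambda_\ell)-\rho\ell^d|\leq\Big(\frac{\sigma_0^2+\sigma_1^2}{|\mathcal Q|}\Big)^{1/2}+\frac{2\ell^d\,t\,b_n}{|\mathcal Q|},
\end{equation}
where
\[
\sigma_0^2=\sum_{Q\in\mathcal Q}{\rm Var}\big(\Exp[\tilde\eta_s(Q)\mid\zeta]\big),\qquad
\sigma_1^2=\sum_{Q\in\mathcal Q}\Exp\,{\rm Var}\big(\tilde\eta_s(Q)\mid\zeta\big).
\]

For a configuration $\xi$ on $V$, let $H_r(\xi)\in\IR^{\mathcal Q}$ be the vector of the means of $\tilde\eta_r(Q)$ when $\tilde\eta_0=\xi$. By \eqref{contraction}, an extra particle at time $0$ gives exactly one extra particle at time $r$. It changes at most $\ell^d$ of the sums $\tilde\eta_r(Q)$, each by one. So, in Euclidean norm,
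\begin{equation}\label{lipschitz}
\|H_r(\xi)-H_r(\xi')\|\leq\ell^{d/2}\sum_{x\in V}|\xi(x)-\xi'(x)|\qquad\mbox{for all }r\geq0 .
\end{equation}
The Efron--Stein inequality, summed over the coordinates of $H_s(\zeta)$, gives $\sigma_0^2\leq K^2\ell^dn^d$.

The quantity $\sigma_1^2$ is the mean quadratic variation of the vector martingale $H_{s-r}(\tilde\eta_r)$, $0\leq r\leq s$. Its jumps occur at rate at most $n^d\sum_z\beta(z)$. By \eqref{lipschitz} they have norm at most $2\ell^{d/2}$. Hence $\sigma_1^2\leq Ct\ell^dn^d$. Inserting both bounds in \eqref{average} and letting $n\to\infty$ proves \eqref{fluct1}.

Now assume the hypotheses of Theorem \ref{th:line}, and let $\mu_1=\sum_z|z|\beta(z)<\infty$. Then $b_n\leq2\mu_1$. We improve the bound on $\sigma_1^2$. Let $h_r$ be a height process of $\tilde\eta$. Fix $x$, and let $\Psi_r(h)$ be the mean of $h_r(x)$ when $h_0=h$. Lemma \ref{lem:stab}, applied to $h\leq h'+\|h-h'\|_\infty$ and with the roles reversed, gives
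\[
|\Psi_r(h)-\Psi_r(h')|\leq\|h-h'\|_\infty .
\]

Divide $[0,s]$ into at most $\lceil t\rceil$ intervals $[r,r']$ of length at most one. Over such an interval, the martingale $\Psi_{s-r}(h_r)$ has mean squared increment
\[
\Exp\,{\rm Var}\big(\Psi_{s-r'}(h_{r'})\mid h_r\big)\leq\Exp\big(\Psi_{s-r'}(h_{r'})-\Psi_{s-r'}(h_r)\big)^2\leq\Exp\|h_{r'}-h_r\|_\infty^2 .
\]
For each $y$, $|h_{r'}(y)-h_r(y)|$ is at most the number of marks crossing the bond $(y,y+1)$ during $(r,r']$. This number is a Poisson variable of mean at most $\mu_1$. A union bound over the bonds gives $\Exp\|h_{r'}-h_r\|_\infty^2\leq C\log^2n$.

Thus ${\rm Var}(h_s(x)\mid\zeta)$ has mean at most $Ct\log^2n$. Each $\tilde\eta_s(Q)$ is a difference of two heights, so $\sigma_1^2\leq C|\mathcal Q|\,t\log^2n$. Take $n=2\ell\lceil t\rceil$ in \eqref{average}. For $\ell\leq t$ we obtain
\[
\Exp|\eta_s(\Lambda_\ell)-\rho\ell|\leq C(\ell+t\log^2t)^{1/2}+4\mu_1\leq C\,t^{1/2}\log t,
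\]
which is \eqref{fluct2}.
\qed

\end{document}
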